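\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mixed}{\textsc{Strassen-Mixed}}
\newcommand{\Staged}{\textsc{Strassen-Staged}}
\newcommand{\Opt}{\textsc{Strassen-Opt}}
\newcommand{\Dart}{\textsc{Dart-Sort}}
\newcommand{\ep}{\operatorname{ep}}

\title{Tight Span Bounds for Strassen's Algorithm and Sorting\\
in the Binary-Forking Model without Atomics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary-forking model without atomics, threads synchronize only through
nested forks and joins, so a barrier among $n$ threads costs $\Theta(\log n)$
span. Ahmad et al.\ (2020) asked whether Strassen's matrix multiplication (MM)
and comparison sorting can have optimal work and optimal span at the same time
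in this model.

For MM the answer is yes. Every Strassen-like algorithm with exponent $w>2$ can
be run in $O(n^w)$ work, $O(s)$ space and $O(n^w/s+\log n)$ span, for every
$s\ge n^2$. This trade-off is optimal over the whole range of $s$.

For deterministic sorting the answer is no. Every deterministic comparison sort
with $n\log^{O(1)}n$ work and no read--write races has span
$\Omega(\log n\log\log n)$, even if it uses concurrent writes. The algorithm of
Cole and Ramachandran is therefore optimal. With randomization and concurrent
writes, we obtain optimal work and span in $O(n\log^{(k)}n)$ space for every
constant $k$, and $O(\log n\log^*n)$ span in linear space.
\end{abstract}

\section{Introduction}

This paper determines the optimal span of two work-efficient computations in the
binary-forking model without atomics: Strassen-like MM and deterministic
comparison sorting. In the binary-forking model of Blelloch et al.~\cite{BFGS},
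threads are created by two-way forks and run asynchronously. Once the atomic
test-and-set instruction is removed and joins are kept, every computation is
series-parallel. Simulating a PRAM step by step then multiplies the span by
$\log n$, and the question is how much of this factor can be avoided.

Ahmad et al.~\cite{ACD} studied this question for Strassen's MM~\cite{Str}, whose
exponent is $w=\log_2 7$. They reached $O(\log n)$ span with $O(n^w\log\log n)$
work, and $O(n^w)$ work with $O(\log n\log\log\log n)$ span. For space $s$ they
proved a span lower bound of $\Omega(n^w/s+\log n)$. Their space-adaptive
algorithm with $O(n^w)$ work has span $O((n^w/s)\log^2n)$. The first open problem
in their paper asks for $O(n^w)$ work together with $O(\log n)$ span.

On a PRAM, sorting takes $O(n\log n)$ work and $O(\log n)$ time
deterministically~\cite{Cole}. With forks and joins, the best known deterministic
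span at this work is $O(\log n\log\log n)$, due to Cole and
Ramachandran~\cite{CR}; see also~\cite{RS}. Randomized algorithms reach
$O(\log n)$ span, either with test-and-set~\cite{BFGS} or with concurrent writes
and nearly a $\log n$ factor of extra space~\cite{ACD}. Both papers leave the
deterministic case open; it is the third problem in~\cite{ACD}. The closest lower
bound is by Goodrich, Jacob and Sitchinava~\cite{GJS}. They showed that
evaluating the butterfly network without atomics needs
$\Omega(\log n\log\log n)$ span. That result concerns the scheduling of one fixed
circuit. For sorting by an arbitrary adaptive algorithm, we know of no earlier
bound above $\Omega(\log n)$.

\paragraph{Our Contributions.}
Table~\ref{tab} compares the following results with earlier ones.
\textbf{(1)}~Every Strassen-like algorithm runs in $O(n^w)$ work, $O(s)$ space and
$O(n^w/s+\log n)$ span for all $s\ge n^2$ (Theorem~\ref{thm:mm}). This improves
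all four MM algorithms of~\cite{ACD}, matches the lower bound given there, and
solves the first open problem.
\textbf{(2)}~Randomized sorting with $O(\log n)$ span needs only
$O(n\log^{(k)}n)$ space, where $\log^{(k)}$ is the $k$-fold logarithm and $k$ is
any constant. The $O(n\log n)$ work bound holds in the worst case
(Theorem~\ref{thm:dart}).
\textbf{(3)}~Deterministic sorting with $n\log^{O(1)}n$ work needs
$\Omega(\log n\log\log n)$ span (Theorem~\ref{thm:lb}). This bound is tight. It
answers the third open problem negatively for programs without read--write races.
We do not improve the FFT bounds of~\cite{ACD}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & Work & Space & Span\\ \hline
\multicolumn{4}{|l|}{\emph{Strassen's matrix multiplication}}\\ \hline
\textsc{Strassen-S} \cite{ACD} & $O(n^w\log\log n)$ & $O(n^w)$ & $O(\log n)$\\
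\textsc{Strassen-W} \cite{ACD} & $O(n^w)$ & $O(n^w/\log\log n)$
  & $O(\log n\log\log\log n)$\\
\textsc{Strassen-S-Adaptive} \cite{ACD} & $O(n^w\log\log n)$ & $O(s)$
  & $O((n^w/s)\log n)$\\
\textsc{Strassen-W-Adaptive} \cite{ACD} & $O(n^w)$ & $O(s)$
  & $O((n^w/s)\log^2 n)$\\
\textbf{Theorems \ref{thm:mm}, \ref{thm:mmlb}} & $O(n^w)$ & $O(s)$
  & $\Theta(n^w/s+\log n)$\\ \hline
\multicolumn{4}{|l|}{\emph{Randomized sorting with concurrent writes}}\\ \hline
\textsc{Full-Sort} \cite{ACD} & $O(n\log n)$ whp
  & $O\big(\frac{n\log n\log\log\log n}{\log\log n}\big)$ & $O(\log n)$ whp\\
\textsc{Sort-Adaptive} \cite{ACD} & $O(n\log n)$ whp & $O(s)$
  & $O((n/s)\log^2n)$ whp\\
\textbf{Theorem \ref{thm:dart}} & $O(n\log n)$ & $O(n\log^{(k)}n)$
  & $O(\log n)$ whp\\
\textbf{Theorem \ref{thm:dart}} & $O(n\log n)$ & $O(n)$
  & $O(\log n\log^*n)$ whp\\ \hline
\multicolumn{4}{|l|}{\emph{Deterministic sorting}}\\ \hline
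Cole--Ramachandran \cite{CR} & $O(n\log n)$ & $O(n)$ & $O(\log n\log\log n)$\\
\textbf{Theorem \ref{thm:lb}} & $n\log^{O(1)}n$ & any
  & $\Omega(\log n\log\log n)$\\ \hline
\end{tabular}
\caption{Bounds without atomics. Here $k$ is any constant, and whp means with
high probability.}
\label{tab}
\end{table}

\paragraph{Major Techniques.}
The MM algorithm combines two known tools. The first is single-point computation
in stages, from~\cite{ACD}. There the stages are made as tall as an $O(n^w)$
budget per stage allows, which causes the $\log\log n$ factor. We shorten them by
a constant factor, and their costs become a geometric series. The second tool is
the mixing of serial and parallel recursion levels, used for distributed MM by
McColl and Tiskin~\cite{MT} and Ballard et al.~\cite{BDHLS}. We mix them at a
rate that makes both the memory and the synchronization costs geometric.

The randomized sort is a sample sort, as in~\cite{BFGS,ACD}. As in~\cite{ACD},
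each key tries several random cells at once. We let the number of tries grow as a
tower of twos, an idea from log-star PRAM algorithms~\cite{MV}.

The lower bound takes the most effort. An adversary assigns random bit strings to
the keys and reveals one bit of each string per epoch. It also \emph{freezes}
some keys, so that comparisons among them can be answered early. Adversaries that
move keys down a binary tree are classical~\cite{AK}, and freezing is in the
spirit of McIlroy's adversary for quicksort~\cite{McI}. Our two freezing rules
force a single path to spend $\Omega(a)$ steps in some epoch of every window of
$a$ epochs. A harmonic sum over $a$ then gives the factor $\log\log n$.

The difficulty is to show that few keys are frozen. Freezing a key for one thread
changes the answers given to parallel threads, and so leaks information to them.
We arrange for the leak to be $O(\log\log n)$ bits per key, visible only in
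comparisons between keys that are already close. We then remove it by a union
bound, as is done with advice in time--space lower bounds~\cite{Yao}.

\paragraph{Binary-Forking Model.}
An execution is a \emph{task}, that is, a nonempty sequence of ordinary
instructions and blocks. A \emph{block} consists of a fork, two parallel tasks
(its left and right branches), and a join. This defines a series-parallel DAG.
The \emph{ancestors} of an instruction are the instructions that have a path to
it, including itself. Two instructions are \emph{parallel} if neither is an
ancestor of the other. The \emph{serial order} runs each left branch before the
corresponding right branch.

We assume throughout that there are \emph{no read--write races}: no read is
parallel to a write of the same cell. Parallel reads are allowed. Parallel writes
to one cell are also allowed, and an arbitrary one takes effect, as
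in~\cite{ACD}. The model thus contains the usual exclusive-write fork-join
model~\cite{CR,RS}.

\paragraph{Performance Metrics.}
\emph{Work} is the number of instructions, and \emph{span} is the largest number
of instructions on a path. \emph{Space} is the peak number of live words under
the worst schedule. We count $\Theta(1)$ words for every running or suspended
thread, which is stricter than the heap-only measure of~\cite{ACD}. Our high
probability bounds fail with probability $n^{-\omega(1)}$. Logarithms are binary
unless a base is shown, and $n$ is sufficiently large.

\section{Strassen's Matrix Multiplication}

A \emph{Strassen-like algorithm} has constant parameters $b\ge2$, $q=b^2$ and
$R>q$. To compute $X=UV$, it splits each matrix into $q$ square submatrices and
recursively applies an identity
\begin{equation}\label{eq:scheme}
A_r=\sum_{i=1}^q\alpha_{ri}U_i,\qquad
B_r=\sum_{i=1}^q\beta_{ri}V_i,\qquad
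X_i=\sum_{r=1}^R\gamma_{ri}A_rB_r
\end{equation}
with constant scalar coefficients. Its exponent is $w=\log_bR$. Strassen's own
algorithm has $b=2$ and $R=7$.

By padding, assume $n=b^k$. A call at \emph{level} $\ell$ multiplies matrices
with $q^\ell$ entries, so the root has level $k$ and $n^w=R^k$. We store the
matrices so that every recursive submatrix is contiguous. A $q$-ary fork tree
converts to and from this layout in $O(n^2)$ work and space and $O(\log n)$ span.
Parameters that depend only on the level are tabulated first, in $O(k)$ time. Let
\[
\tau=\sqrt{R/q},\qquad\text{so that } 1<\tau<R \text{ and } R=q\tau^2 .
\]

A \emph{plain step} at level $\ell\ge1$ forms all $A_r$ and $B_r$, makes the $R$
recursive calls, forms $X$, and frees its temporaries. Apart from the recursive
calls it takes $O(q^\ell)$ work and space and $O(\ell)$ span. The step is
\emph{serial} if the calls run one after another, and \emph{parallel} if they are
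forked.

\paragraph{\Mixed.}
Let $\nu(\ell)=\lfloor\ell\log_R\tau\rfloor$. Then
$R^{\nu(\ell)}=\Theta(\tau^\ell)$ and $\nu(\ell)-\nu(\ell-1)\in\{0,1\}$. At level
$\ell$, \Mixed{} takes a serial step if $\nu(\ell)>\nu(\ell-1)$, and a parallel
step otherwise.

\begin{lemma}\label{lem:mixed}
Started at level $h$, \Mixed{} takes $O(R^h)$ work, $O(\tau^h)$ span and
$O((R/\tau)^h)$ space.
\end{lemma}
\begin{proof}
$[$Work.$]$ The total is $\sum_{\ell\le h}R^{h-\ell}O(q^\ell)=O(R^h)$.

$[$Span.$]$ Exactly $\nu(h)-\nu(\ell)$ of the levels $\ell+1,\dots,h$ are serial.
Hence the span is
\[
\sum_{\ell=0}^hR^{\nu(h)-\nu(\ell)}\,O(\ell+1)
=O\Big(\tau^h\sum_{\ell\ge0}(\ell+1)\tau^{-\ell}\Big)=O(\tau^h).
\]

$[$Space.$]$ At most $R^{h-\ell-(\nu(h)-\nu(\ell))}=O((R/\tau)^{h-\ell})$ calls of
level $\ell$ are alive at once. Since $q\tau/R=1/\tau$, the space is
\[
\sum_{\ell=0}^hO\big((R/\tau)^{h-\ell}q^\ell\big)
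=O\Big((R/\tau)^h\sum_{\ell\ge0}\tau^{-\ell}\Big)=O((R/\tau)^h).\qedhere
\]
\end{proof}

\paragraph{\Staged.}
A \emph{stage} of height $t$ at level $\ell$ performs $t$ levels of
\eqref{eq:scheme} at once. For $I\in[q]^t$ and $J\in[R]^t$ put
$\alpha_{JI}=\prod_{j=1}^t\alpha_{J_jI_j}$, and define $\beta_{JI}$ and
$\gamma_{JI}$ in the same way. Let $U_I,V_I,X_I$ be the submatrices $t$ levels
down. Unrolling \eqref{eq:scheme} gives
\[
A_J=\sum_I\alpha_{JI}U_I,\qquad B_J=\sum_I\beta_{JI}V_I,\qquad
X_I=\sum_J\gamma_{JI}A_JB_J .
\]
The stage forms all $A_J$ and $B_J$, forks the $R^t$ products, and then forms $X$.

Each entry of an $A_J$ or $B_J$ is computed by its own $q$-ary fork tree of depth
$t$, in which every node forms one linear combination from \eqref{eq:scheme}.
Each entry of $X$ is computed by a similar $R$-ary tree. This is the single-point
computation of~\cite{ACD}. There are $2R^tq^{\ell-t}$ trees of size $O(q^t)$ and
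$q^\ell$ trees of size $O(R^t)$. Apart from its recursive calls, the stage
therefore takes $O(R^tq^\ell)$ work and space and $O(\ell)$ span.

Fix a rational constant $\delta\in(0,1)$ with $q^\delta\le\tau^{1-\delta}$. Given
a threshold $h\in\{0,\dots,k\}$, \Staged{} runs a stage of height
$t=\min\{\lceil\delta\ell\rceil,\ell-h\}$ when called at a level $\ell>h$. At
level $h$ it calls \Mixed.

\begin{lemma}\label{lem:staged}
\Staged{} takes $O(R^k)$ work, $O(k+\tau^h)$ span and $O(R^k\tau^{-h})$ space.
\end{lemma}
\begin{proof}
$[$Work and Space.$]$ Consider the $R^{k-\ell}$ stages that lead from level
$\ell$ to level $\ell'=\ell-t$. From $t\le\delta\ell+1$ we get
$q^t\le q\tau^{(1-\delta)\ell}\le q\tau^{\ell'+1}$. Their total work and space is
thus of order
\[
R^{k-\ell}R^tq^\ell=R^k\tau^{-2\ell'}q^t=O(R^k\tau^{-\ell'}).
\]
The levels $\ell'$ that occur are distinct integers, all at least $h$, so the sum
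over all stages is $O(R^k\tau^{-h})$. By Lemma~\ref{lem:mixed}, the $R^{k-h}$
calls to \Mixed{} add $O(R^k)$ work and $O(R^k\tau^{-h})$ space.

$[$Span.$]$ Every stage except possibly the last has $\ell'\le(1-\delta)\ell$.
The stages therefore contribute $O(k/\delta)=O(k)$, and \Mixed{} adds
$O(\tau^h)$.
\end{proof}

\paragraph{\Opt.}
For a given space budget, \Opt{} places either serial steps or stages on top of
\Mixed, as specified in the next proof.

\begin{theorem}\label{thm:mm}
For every Strassen-like algorithm and every $s\ge n^2$, \Opt{} takes $O(n^w)$
work, $O(s)$ space and $O(n^w/s+\log n)$ span. It is deterministic and uses
exclusive writes. In particular, $O(n^w)$ work and $O(\log n)$ span are achieved
together in $O(n^w/\log n)$ space.
\end{theorem}
\begin{proof}
Suppose $s>(R/\tau)^k$. Take the smallest integer $h\ge0$ with
$R^k\tau^{-h}\le s$. Then $h\le k$ and $\tau^h\le\max\{1,\tau R^k/s\}$. Run
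\Staged{} and apply Lemma~\ref{lem:staged}.

Suppose $s\le(R/\tau)^k$. Take the largest integer $h$ with $(R/\tau)^h\le s$, so
that $0\le h\le k$ and $(R/\tau)^h=\Theta(s)$. Use serial steps above level $h$,
and \Mixed{} at level $h$. The work is $O(R^k)$. At most one call per level above
$h$ is alive, so the space is $O(q^k+(R/\tau)^h)=O(s)$. The span is
\[
\sum_{\ell=h+1}^kR^{k-\ell}O(\ell)+R^{k-h}O(\tau^h)
=O\big(R^{k-h}(h+1+\tau^h)\big)=O(R^k/s).
\]
In both cases, parallel threads write to distinct cells.
\end{proof}

\paragraph{Lower Bound.}
The matching bound is due to Ahmad et al. We include a proof for our space
measure.

\begin{theorem}[\cite{ACD}]\label{thm:mmlb}
A computation that performs all $n^w$ scalar products of a Strassen-like
algorithm in space $s$ has span $\Omega(n^w/s+\log n)$.
\end{theorem}
\begin{proof}
Let the span be $S$. Execute all ready instructions together, round after round.
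There are $S$ rounds with $O(s)$ live threads each, so $n^w=O(sS)$. Also, the DAG
has one source and out-degree at most two, so $n^w<2^S$.
\end{proof}

\section{Randomized Sorting}

We assume distinct keys, breaking ties by input position. Prefix sums and merging
of $m$ items take $O(m)$ work and $O(\log m)$ span~\cite{BGS}. Merge sort
therefore takes $O(m\log m)$ work, $O(m)$ space and $O(\log^2m)$ span.

\paragraph{\Dart.}
Fix a space factor $\sigma\in[1,\sqrt{\log n}]$, where $n$ is the original input
size. Let
\[
n_0=2^{\sqrt{\log n}},\qquad D=\lceil\log^2n\rceil,\qquad
d_0=\lceil\sigma\rceil+1,\qquad d_{i+1}=\min\{2^{d_i},D\}.
\]
Let $\rho$ be the first index with $d_\rho=D$. Each exponentiation raises
$\log^*$ by one, so $\rho\le1+\log^*n-\log^*\sigma$. A call on $m\le n_0$ keys
uses merge sort. A call on $m>n_0$ keys sets $p=\lfloor m^{1/4}\rfloor$,
$M=\lceil2m/p\rceil$ and $L=2d_0M$, and proceeds as follows.

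\begin{enumerate}
\item Draw $p^2$ keys uniformly with replacement, and sort them by comparing all
pairs. The samples of ranks $p,2p,\dots,(p-1)p$ are the pivots. They define $p$
buckets, each closed at its upper end. Every key finds its bucket by binary
search.
\item Give each bucket a list of capacity $M$ and a table of $L$ cells. Run rounds
$i=0,\dots,\rho$, with a join after each of the following actions. Clear the
tables. Let every unplaced key write its index into $d_i$ independent uniform
cells of its bucket's table; these writes are its \emph{darts}. Let every key
that holds one of its cells mark one such cell in a separate array. Append the
marked keys to their lists by prefix sums; they are now \emph{placed}.
\item Concatenate the lists, free the scratch arrays, and sort the buckets
recursively in parallel.
\end{enumerate}

The call \emph{fails} if a list would overflow, if a round would need more than
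$pL/2$ darts, or if a key is unplaced after the last round. Prefix sums detect
these events and allocate room to record the darts. A failed call runs merge sort
on its input instead of Step~3, so the output is always correct.

\begin{lemma}\label{lem:fail}
A call on $m>n_0$ keys fails with probability $n^{-\omega(1)}$, however the write
conflicts are resolved.
\end{lemma}
\begin{proof}
$[$Buckets.$]$ A bucket with more than $M$ keys contains $M$ keys of consecutive
ranks that lie strictly between its endpoints. These keys received at most $p$
samples. Any fixed $M$ keys receive at least $2p$ samples in expectation. By a
Chernoff bound, an oversized bucket exists with probability at most
$me^{-p/4}=n^{-\omega(1)}$. Assume there is none.

$[$Darts.$]$ We show that each bucket starts round $i$ with at most $L/(2d_i)$
unplaced keys. This holds for $i=0$. If it holds for $i$, then at most $L/2$
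darts hit the bucket's table. Call a key \emph{covered} if each of its darts
lands in a cell also hit by another key. Every key that is not covered gets
placed. Given the darts of the other keys, a key is covered with probability at
most $2^{-d_i}$.

Let $Y$ count the covered keys of the bucket, and let $i<\rho$. Since $d_i\ge2$,
we have $\mathbb EY\le L/(4d_{i+1})$. Moving one dart changes $Y$ by at most $3$:
it can affect its owner, one other key at the old cell, and one other key at the
new cell. McDiarmid's inequality~\cite{McD} says that a function of $N$
independent variables, each of which can change it by at most $3$, exceeds its
mean by $\Delta$ with probability at most $\exp(-2\Delta^2/(9N))$. With
$\Delta=L/(4D)$ and $N\le L/2$ we get
\[
\Pr\big[Y>L/(2d_{i+1})\big]\le\exp\big(-L/(36D^2)\big)=n^{-\omega(1)} .
\]
In round $\rho$, some key is covered with probability at most $m2^{-D}$. A union
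bound over buckets and rounds finishes the proof.
\end{proof}

\begin{theorem}\label{thm:dart}
For $1\le\sigma\le\sqrt{\log n}$, \Dart{} takes $O(n\log n)$ work and
$O(\sigma n)$ space in the worst case, and $O((1+\log^*n-\log^*\sigma)\log n)$
span with high probability. In particular, its span is $O(\log n)$ in
$O(n\log^{(k)}n)$ space for any constant $k$, and $O(\log n\log^*n)$ in linear
space.
\end{theorem}
\begin{proof}
As $M\le m^{4/5}$, a call at depth $i$ has at most $n^{(4/5)^i}$ keys, and the
depth is $O(\log\log n)$. Step~1 takes $O(m\log m)$ work, $O(m)$ space and
$O(\log m)$ span. A round takes $O(pL)=O(\sigma m)$ work and space and
$O(\log m)$ span.

$[$Work.$]$ Step~1 costs $\sum_iO(n(4/5)^i\log n)=O(n\log n)$ in total. The rounds
cost $O(\sigma n\log^*n\log\log n)=o(n\log n)$. The merge sorts act on disjoint
sets and cost $O(n\log n)$.

$[$Space.$]$ The live calls that are not waiting for children hold disjoint sets
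of keys, so they use $O(\sigma n)$ words. A waiting call keeps
$O(p)=O(m/n_0^{3/4})$ words, which sums to $o(n)$ over all calls.

$[$Span.$]$ By Lemma~\ref{lem:fail}, with high probability no call fails. The
span is then $\sum_iO((\rho+1)(4/5)^i\log n)+O(\log^2n_0)=O((\rho+1)\log n)$.
\end{proof}

\section{Deterministic Sorting}

We consider deterministic programs that sort $n$ distinct keys. A program may
copy keys and may compare two different keys in one instruction, but it has no
other access to them. Its space and its other local computation are unrestricted.
Its DAG may depend on the input.

We resolve parallel writes in favor of the last one in serial order. Since there
are no read--write races, every read then returns an initial value or a value
written by an ancestor, namely the last such write in serial order. Induction
gives the following property, which is all we use about memory.
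\begin{quote}
\textbf{Locality.} Each instruction, including the indices of the keys it
compares, is determined by the outcomes of the comparisons among its proper
ancestors.
\end{quote}
An instruction is \emph{ready} if it is unexecuted and all its proper ancestors
are executed. By locality, the executed instructions and their outcomes determine
the ready ones, and we may simulate ready instructions in any order. A block is
\emph{open} if its fork is executed and its join is not. We write $|B|$ for the
number of instructions in a block $B$, including its fork and join.

Fix an integer $c$ with $1\le c\le\log\log n$. Assume that on every input the
program has work at most $W=n\log^cn$ and span at most $S=\lceil\log^2n\rceil$.
Set
\[
T=\lfloor\log n\rfloor-2,\quad \lambda=\lceil\sqrt{\log n}\rceil,\quad
\kappa=3c+9,\quad C=8\kappa,\quad K=8S^2W/n .
\]
Uniformly in $c$ and in $a\ge\lambda$, we have
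\begin{equation}\label{eq:gap}
\frac aC\ge\frac{\sqrt{\log n}}{96\log\log n},
\qquad\text{whereas}\qquad
\log\big(S(K+1)\big)+\kappa\log\log n=O\big((\log\log n)^2\big).
\end{equation}

\paragraph{The Adversary.}
Each key $x$ has a string $r_x\in\{0,1\}^T$, to be chosen in
Lemma~\ref{lem:decay}. The adversary simulates the program in \emph{epochs}
$t=0,\dots,T$. All keys start unfrozen. If $x$ is first frozen in epoch $t$, we
set $f_x=t$, and $x$ stays frozen. During epoch $t$, the \emph{label} of $x$ is
the prefix of $r_x$ of length $f_x$ if $x$ is frozen, and of length $t$
otherwise. Keys that are never frozen get $f_x=T$.

The \emph{final input} orders the keys lexicographically by their last labels. A
proper prefix comes first, and equal labels are ordered by index. The order of
two given keys $x,y$ thus depends only on $r_x,f_x,r_y,f_y$.

A comparison is \emph{blocked} if its keys currently have equal labels and at
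least one of them is unfrozen. Otherwise its outcome on the final input is
already fixed, for one of three reasons. The labels differ at some position; or
one is a proper prefix of the other, and so belongs to a frozen key; or they are
equal and both keys are frozen.

In epoch $t$, the adversary executes ready instructions that are not blocked for
as long as it can. When every ready instruction is blocked, it applies one of the
following rules and resumes.
\begin{description}
\item[Rule 1.] Suppose that $z$ is a ready comparison, that $a\in[\lambda,t]$ is
an integer, and that at most $2^{a/C}$ ancestors of $z$ were unexecuted at the
end of epoch $t-a$. Freeze the keys of $z$ and execute $z$.
\item[Rule 2.] Suppose that an open block has $e$ executed instructions and at
most $e/K$ ready ones. Freeze the keys of all its ready comparisons and execute
them.
\end{description}
The epoch ends when every ready instruction is blocked and neither rule applies.
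All choices follow a fixed deterministic priority. So the history through epoch
$t$ depends only on the first $t$ bits of the strings. In an extra epoch $T+1$,
the program runs to completion on the final input.

Every answer stays valid whatever is frozen later. The simulation is therefore a
finite execution on the final input. From now on we refer to the DAG of this
execution. Let $\ep(z)$ be the epoch in which $z$ is executed; it is
nondecreasing along edges.

\paragraph{Few Keys Are Frozen.}
Rule 2 is paid for directly by the work.

\begin{lemma}\label{lem:rule2}
Rule 2 freezes at most $n/4$ keys.
\end{lemma}
\begin{proof}
Let the depth of an instruction be the number of instructions on a longest path
ending at it. In an open block $B$, the unexecuted instructions of least depth
are all ready. Each application of the rule to $B$ therefore raises this least
depth, so there are at most $S$ applications. Each freezes at most $2|B|/K$ keys.
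An instruction lies in at most $S$ blocks, so $\sum_B|B|\le SW$. The total is at
most $2S^2W/K=n/4$.
\end{proof}

For Rule 1, fix integers $\lambda\le a\le t\le T$, and put
\[
m=\lfloor2^{a/C}\rfloor,\qquad g=mS\le n,\qquad b=\lfloor a/\kappa\rfloor .
\]
Call an instruction \emph{old} if its epoch is at most $t-a$, and \emph{new}
otherwise. A new instruction is \emph{light} if it has at most $m$ new ancestors.
The new ancestors of a light instruction are light.

List the light instructions in serial order, and cut the list into \emph{groups}
of $g$ consecutive members; the last group may be shorter. For a group $H$ with
first member $z_H$, let $\partial H$ be the set of light instructions that come
before $z_H$ in serial order and have an edge to $z_H$ or to a later instruction.
Let $U(H)$ consist of $H$ and all new ancestors of members of $\partial H$.

\begin{lemma}\label{lem:replay}
We have $|U(H)|\le2g$. Moreover, $H$ has a \emph{descriptor}, taken from a fixed
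set of size at most $2^{S(S+1)}g$, with the following property. Given $m$, the
descriptor, and the old instructions with their outcomes, a deterministic
procedure can replay $U(H)$. It asks for the outcomes of exactly the comparisons
in $U(H)$.
\end{lemma}
\begin{proof}
$[$Size.$]$ Cut the serial order just before $z_H$. At most one edge across the
cut has consecutive endpoints. Any other crossing edge goes from a fork to its
right branch, or from a left branch to its join, in a block that contains $z_H$.
These blocks are nested, so there are at most $(S-1)/2$ of them. Hence
$|\partial H|\le S$, and $|U(H)|\le g+Sm=2g$.

$[$Closure.$]$ Let $y\notin H$ be a new ancestor of some $z\in H$. A path from $y$
to $z$ consists of light instructions. Since $H$ is consecutive among the light
instructions, $y$ comes before $z_H$. The path therefore crosses the cut, and $y$
is an ancestor of a member of $\partial H$.

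$[$Replay.$]$ An \emph{address} of an instruction lists the out-edges taken by a
path from the source to it. It is a binary string of length less than $S$. The
descriptor consists of $|H|$ and of addresses for $z_H$ and the members of
$\partial H$. This gives the stated count.

The procedure first follows each address and executes the instructions on the
path. Before a join, it runs the other branch of that block to completion.
Instructions that are old or already replayed are looked up. This replays exactly
the new ancestors of $\partial H\cup\{z_H\}$.

It then repeats the following step $|H|-1$ times: execute the first ready light
instruction that follows the previous member of $H$ in serial order. Here
readiness refers to the old and replayed instructions. The procedure can tell
whether a ready instruction is light, because it knows all its ancestors. By
closure, the next member of $H$ is ready, and no light instruction lies between
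it and the previous member. So the step executes that member.
\end{proof}

Call a comparison of $x$ and $y$ \emph{$j$-close} if $r_x$ and $r_y$ agree in
their first $j$ bits. Let $X_j(H)$ be the set of keys that occur in $j$-close
comparisons of $U(H)$. These sets shrink as $j$ grows, and $|X_j(H)|\le4g$. Put
$\theta=(\log n)^{-1/3}$.

\begin{lemma}\label{lem:decay}
The strings $r_x$ can be chosen so that, for all $\lambda\le a\le t\le T$, all
groups $H$ for $(t,a)$, and all $j$ with $t-a\le j\le t-b$,
\[
|X_{j+b}(H)|\le\theta\,|X_j(H)|+S^2 .
\]
\end{lemma}
\begin{proof}
Choose the strings independently and uniformly. The freezing times $f_x$ may
depend on all the strings. We handle this by guessing the ones that are needed.

$[$Experiment.$]$ Fix $t,a,j$, a descriptor, an integer $u\in[1,4g]$, and a list
$F\in\{0,\dots,T\}^u$. Condition on the first $j$ bits of every string. This
fixes the history through epoch $j$, and hence the old instructions with their
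outcomes. It also fixes the outcome of every comparison that is not $j$-close,
because such a comparison is not blocked at the end of epoch $j$. The remaining
bits are still independent and uniform.

Run the procedure of Lemma~\ref{lem:replay} on the descriptor. When it asks for a
$j$-close comparison, \emph{expose} each of the two keys in turn, unless that key
is already exposed. To expose $x$, reveal the rest of $r_x$ and take the next
entry of $F$ as a guess for $f_x$. Answer the comparison from these strings and
guesses. Stop if an entry beyond the end of $F$ is needed, if the procedure cannot
continue, or after $2g$ replayed instructions.

$[$Probability.$]$ An exposed key is a \emph{repeat} if its bits $j+1,\dots,j+b$
equal those of a key exposed earlier. The next key to be exposed is determined by
the bits already revealed. So each exposure is a repeat with conditional
probability at most $u2^{-b}$. By \eqref{eq:gap},
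\[
b\ge8a/C-1\ge4a/C+4\log(4S)\ge4\log(4g)\ge4\log u .
\]
Hence the probability of at least $v$ repeats is at most
$\binom uv(u2^{-b})^v\le(u^22^{-b})^v\le2^{-bv/2}$. It follows that the number of
repeats exceeds
\begin{equation}\label{eq:repeats}
\frac2b\big(u\log(T+1)+3S^2\big)
\end{equation}
with probability at most $(T+1)^{-u}2^{-3S^2}$. There are $(T+1)^u$ lists $F$.
There are at most $4g^2T^32^{S(S+1)}\le2^{2S^2}$ choices of $t,a,j,u$ and the
descriptor. By a union bound, for some choice of strings no experiment exceeds
\eqref{eq:repeats}. Fix such a choice.

$[$The actual execution.$]$ Take a group $H$ and let $u=|X_j(H)|$. The claim is
trivial if $u=0$. Otherwise, consider the experiment with the descriptor of $H$
in which $F$ lists the true values $f_x$, in the order in which the true replay
needs them. This experiment answers every comparison correctly and exposes
exactly $X_j(H)$. Each key of $X_{j+b}(H)$ shares its bits $j+1,\dots,j+b$ with
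another exposed key. A class of $i\ge2$ exposed keys that share these bits
contains $i-1\ge i/2$ repeats. Thus
\[
|X_{j+b}(H)|\le\frac{4\log(T+1)}b\,u+\frac{12}b\,S^2\le\theta u+S^2,
\]
where we used $b=\Omega(\sqrt{\log n}/\log\log n)$.
\end{proof}

We use these strings for the rest of the section.

\begin{lemma}\label{lem:rule1}
Rule 1 freezes at most $n/4$ keys.
\end{lemma}
\begin{proof}
A comparison handled by Rule 1 in epoch $t$ with parameter $a$ is $t$-close, and
it is light for $(t,a)$. So its keys lie in $X_t(H)$ for some group $H$. Apply
Lemma~\ref{lem:decay} $\kappa$ times, starting from $j=t-a$. Since
$\kappa b\le a$ and $\theta\le1/2$,
\[
|X_t(H)|\le4g\theta^\kappa+2S^2\le5g(\log n)^{-c-3}.
\]
The last step holds because $m\ge2S(\log n)^{c+3}$ by \eqref{eq:gap}. There are
at most $\lceil W/g\rceil\le2W/g$ groups for each pair $(t,a)$, and at most
$\log^2n$ pairs. The total is at most
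$10W(\log n)^{-c-1}=10n/\log n\le n/4$.
\end{proof}

\begin{lemma}\label{lem:alive}
The last instruction of the program has epoch $T+1$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:rule2} and~\ref{lem:rule1}, at least $n/2$ keys are never
frozen. As $2^T\le n/4$, two of them, $x$ and $y$, have the same string. Their
labels are equal at all times. Through epoch $T$, each of them was compared only
with keys that had a different label at the time, and such a key lies on the same
side of both $x$ and $y$. Exchanging the ranks of $x$ and $y$ therefore gives a
second input with the same outcomes so far. A correct sorting program cannot have
finished.
\end{proof}

\paragraph{Finding a Long Path.}
Let $N(z)$ be the number of ancestors of $z$ that have the same epoch as $z$.
Build a path $Q$ backward from the last instruction to the source. At a join,
move to the predecessor with the larger epoch. If the epochs are equal, move to
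one with the larger value of $N$. Let $q_s$ be the number of instructions of $Q$
that have epoch $s$.

\begin{lemma}\label{lem:block}
Let $y\in Q$ have epoch $s\le T$. Then $N(y)<2^{q_s}$. If $y$ is the join of a
block $B$, then $|B|\le(K+1)2^{q_s}$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_{q_s}$ be the instructions of $Q$ in epoch $s$, in order. By the
choice of $Q$, no predecessor of $y_1$ has epoch $s$, so $N(y_1)=1$. Also
$N(y_{i+1})\le2N(y_i)+1$, since $y_i$ maximizes $N$ among the at most two
predecessors of $y_{i+1}$ in epoch $s$. Thus $N(y_i)\le2^i-1$.

All instructions of $B$ are ancestors of $y$, so at most $N(y)$ of them have
epoch $s$. Suppose that $e>0$ of them have a smaller epoch. Then $B$ was open at
the end of epoch $s-1$. Rule 2 did not apply, so $B$ had more than $e/K$ ready
instructions. These all have epoch $s$, which gives $e<KN(y)$. Hence
$|B|\le(K+1)N(y)$.
\end{proof}

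\begin{lemma}\label{lem:window}
For all integers $\lambda\le a\le t\le T$, some epoch $s\in(t-a,t]$ has
$q_s\ge a/(2C)$.
\end{lemma}
\begin{proof}
Let $z$ be the first instruction of $Q$ with $\ep(z)>t$. It exists by
Lemma~\ref{lem:alive}. By the choice of $Q$, all its predecessors have epoch at
most $t$. So $z$ was a ready, blocked comparison at the end of epoch $t$. Rule 1
did not apply, so $z$ has more than $2^{a/C}$ ancestors with epoch greater than
$t-a$.

Let $z'$ be such an ancestor that is not on $Q$. Follow a path from $z'$ to $z$,
and let $y$ be its first instruction on $Q$. Then $y$ has two predecessors, so it
is the join of a block $B$. The fork of $B$ lies on $Q$ and is the only entrance
to $B$. Hence $z'\in B$. Since $z$ is not a join, $y$ comes before $z$ on $Q$,
and $t-a<\ep(z')\le\ep(y)\le t$.

Let $q^*=\max\{q_s:t-a<s\le t\}$. Every ancestor counted above is on $Q$, or lies
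in a block whose join is on $Q$ and has its epoch in $(t-a,t]$. The path $Q$ has
at most $S$ instructions, so Lemma~\ref{lem:block} gives
$2^{a/C}<S(K+1)2^{q^*}$. By \eqref{eq:gap}, $q^*\ge a/(2C)$.
\end{proof}

\begin{theorem}\label{thm:lb}
There is a constant $\eta>0$ such that the following holds for all sufficiently
large $n$ and all integers $1\le c\le\log\log n$. Every deterministic comparison
sort without atomics and read--write races that has worst-case work at most
$n\log^cn$ has worst-case span at least
\[
\frac\eta c\,\log n\,\log\log n .
\]
\end{theorem}
\begin{proof}
If the span exceeds $S$ on some input, we are done. Otherwise the lemmas above
apply. For each integer $a\in[\lambda,T]$, use Lemma~\ref{lem:window} on the
disjoint windows $(0,a],(a,2a],\dots$. This gives at least
$\lfloor T/a\rfloor\ge T/(2a)$ epochs $s\in[1,T]$ with $2Cq_s\ge a$. Therefore
\[
2C\,|Q|\ \ge\ \sum_{s=1}^T2Cq_s
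\ \ge\ \sum_{a=\lambda}^T\big|\{s\in[1,T]:2Cq_s\ge a\}\big|
\ \ge\ \frac T2\sum_{a=\lambda}^T\frac1a
\ \ge\ \frac T2\ln\frac T\lambda .
\]
The theorem follows from $C\le96c$, $T=\Theta(\log n)$ and
$T/\lambda=\Theta(\sqrt{\log n})$.
\end{proof}

\begin{corollary}
In this model, the optimal span of deterministic comparison sorting with
$O(n\log^cn)$ work is $\Theta(\log n\log\log n)$ for every constant $c\ge1$. A
deterministic comparison sort with $O(\log n)$ span needs
$n\cdot2^{\Omega((\log\log n)^2)}$ work.
\end{corollary}
\begin{proof}
For the first claim, apply Theorem~\ref{thm:lb} with $\lceil c\rceil+1$. The
deterministic algorithm of~\cite{CR}, with $O(n\log n)$ work and
$O(\log n\log\log n)$ span, gives the upper bound. For the second claim, suppose
the span is at most $A\log n$ for a constant $A\ge\eta$. Take
$c=\lfloor\eta\log\log n/(2A)\rfloor$. By Theorem~\ref{thm:lb}, the work must
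exceed $n\log^cn$.
\end{proof}

\section{Conclusion}

Series-parallel synchronization costs Strassen-like MM only a constant factor, at
every space budget. It costs deterministic sorting with near-linear work a factor
of $\Theta(\log\log n)$ in span. Theorems~\ref{thm:dart} and~\ref{thm:lb} hold in
the same model, so together they separate randomized from deterministic sorting,
even in linear space.

Several questions remain open.
(1)~Can a randomized sort have $O(n\log n)$ work and $O(\log n)$ span with
exclusive writes, or in linear space? The second problem of~\cite{ACD} asks for
both.
(2)~How much work does deterministic sorting need for $O(\log n)$ span? The
answer lies between $n\cdot2^{\Omega((\log\log n)^2)}$ and the
$O(n^{1+\varepsilon})$ of~\cite{ACD}.
(3)~Does Theorem~\ref{thm:lb} extend to programs with read--write races?
(4)~Does the lower bound of~\cite{GJS} for the butterfly hold for every Fourier
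transform algorithm with $O(n\log n)$ work?

\begin{thebibliography}{99}
\small

\bibitem{ACD} Z.~Ahmad, R.~Chowdhury, R.~Das, P.~Ganapathi, A.~Gregory and
M.~M.~Javanmard. Low-depth parallel algorithms for the binary-forking model
without atomics. arXiv:2008.13292, 2020. Conference version: Low-span parallel
algorithms for the binary-forking model, \emph{SPAA}, 2021.

\bibitem{AK} M.~J.~Atallah and S.~R.~Kosaraju. An adversary-based lower bound for
sorting. \emph{Information Processing Letters} 13, 1981.

\bibitem{BDHLS} G.~Ballard, J.~Demmel, O.~Holtz, B.~Lipshitz and O.~Schwartz.
Communication-optimal parallel algorithm for Strassen's matrix multiplication.
\emph{SPAA}, 2012.

\bibitem{BFGS} G.~E.~Blelloch, J.~T.~Fineman, Y.~Gu and Y.~Sun. Optimal parallel
algorithms in the binary-forking model. \emph{SPAA}, 2020. arXiv:1903.04650.

\bibitem{BGS} G.~E.~Blelloch, P.~B.~Gibbons and H.~V.~Simhadri. Low depth
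cache-oblivious algorithms. \emph{SPAA}, 2010.

\bibitem{Cole} R.~Cole. Parallel merge sort. \emph{SIAM Journal on Computing} 17,
1988.

\bibitem{CR} R.~Cole and V.~Ramachandran. Resource oblivious sorting on
multicores. \emph{ACM Transactions on Parallel Computing} 3(4), 2017.

\bibitem{GJS} M.~T.~Goodrich, R.~Jacob and N.~Sitchinava. Atomic power in forks:
a super-logarithmic lower bound for implementing butterfly networks in the
nonatomic binary fork-join model. \emph{SODA}, 2021.

\bibitem{MV} Y.~Matias and U.~Vishkin. Converting high probability into
nearly-constant time, with applications to parallel hashing. \emph{STOC}, 1991.

\bibitem{MT} W.~F.~McColl and A.~Tiskin. Memory-efficient matrix multiplication
in the BSP model. \emph{Algorithmica} 24, 1999.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In
\emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

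\bibitem{McI} M.~D.~McIlroy. A killer adversary for quicksort. \emph{Software:
Practice and Experience} 29, 1999.

\bibitem{RS} V.~Ramachandran and E.~Shi. Data oblivious algorithms for
multicores. \emph{SPAA}, 2021. arXiv:2008.00332.

\bibitem{Str} V.~Strassen. Gaussian elimination is not optimal. \emph{Numerische
Mathematik} 13, 1969.

\bibitem{Yao} A.~C.-C.~Yao. Coherent functions and program checkers.
\emph{STOC}, 1990.

\end{thebibliography}
\end{document}
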